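# A short proof of the Gaudin norm formula for $U_q(\widehat{\mathfrak{gl}}_m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a model based on $U_q(\widehat{\mathfrak{gl}}_m)$, the squared norm of an on-shell Bethe vector is an explicit product times the Jacobian of the Bethe equations. We give a short proof for arbitrary rank, $q$ and vacuum eigenvalues. The norm is a polynomial in the derivatives of the vacuum eigenvalues. It vanishes wherever the Jacobian does, and is therefore divisible by it. One leading coefficient, computed directly from the commutation relations, identifies the quotient.

## 1. Introduction

**Known results.** Gaudin [1] conjectured the norm formula, and Korepin [2] proved it for $m=2$. For $m=3$, Reshetikhin [3] treated the rational case and Slavnov [4] the trigonometric case. Tarasov and Varchenko [5] used asymptotics of the qKZ equation to obtain the formula for nondegenerate solutions in any rank, up to a constant which they evaluated for $m=2$. The Gaudin model is treated in [6]. In rank one there are further proofs, through Slavnov's determinant [7, 8] and, for $q$-bosons, through Poisson summation [9].

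The general theorem is due to Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [10, Theorem 4.10]. Their proof, whose details are given for the rational case in [11, 12], is the simplest I know of in this generality. It uses a coproduct formula and recursions for Bethe vectors to express the off-shell scalar product as a sum over partitions. It then derives two recursions for the highest coefficients of that sum, computes their residues, and verifies five criteria that characterize the determinant.

**What is new.** We prove the same theorem in three steps.

1. If the Jacobian of the Bethe equations vanishes, so does the norm (Lemma 2).
2. If the first vacuum eigenvalue vanishes at the Bethe parameters of the first colour, the norm is an explicit multiple of a norm of lower rank (Lemma 3).
3. The first fact gives divisibility, the second gives the leading coefficient, and a degree count finishes the proof.

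No coproduct formula for Bethe vectors, sum over partitions or highest coefficient appears. We do not even need to show beforehand that the norm is linear in each logarithmic derivative. The off-shell results of [10] are neither used nor reproved. Beyond the Yang–Baxter equation, we quote two classical facts: on-shell Bethe vectors are eigenvectors of the transfer matrix, and evaluation Verma modules exist. The earlier proof also relies on the eigenvector property and on evaluation modules.

**Borrowed ideas.** Treating the vacuum eigenvalues and their derivatives as free variables is Korepin's idea [2]. Lemma 2 extends the orthogonality argument of [2, 12] from the single point where all logarithmic derivatives vanish to the whole zero set of the Jacobian. Placing the transfer matrix between an on-shell and an off-shell vector is also the starting point of [8]. Vacuum eigenvalues with prescribed zeros are used, for another purpose, in [10, §6].

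## 2. Definitions and statement

### Models

Fix $q\in\mathbf C\setminus\{0\}$ and put

$$
\gamma=q-q^{-1},\qquad f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad h(u,v)=\frac{\gamma v}{u-v}.
$$

The $R$-matrix on $\mathbf C^m\otimes\mathbf C^m$ is

$$
R(u,v)=1+\sum_{i,k=1}^m g_{ik}(u,v)\,E_{ik}\otimes E_{ki},\qquad
g_{ik}(u,v)=\begin{cases}-h(v,u),&i<k,\\ f(u,v)-1,&i=k,\\ h(u,v),&i>k.\end{cases}
$$

A *model* is an $m\times m$ matrix $T(u)$ of operators on a space $\mathcal H$ satisfying $R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v)$. In components, this RTT relation reads

$$
[T_{ij}(u),T_{kl}(v)]=g_{lj}(u,v)\,T_{kj}(v)T_{il}(u)-g_{ik}(u,v)\,T_{kj}(u)T_{il}(v).\tag{1}
$$

A model comes with a vacuum $|0\rangle$ and a dual vacuum $\langle0|$, with $\langle0|0\rangle=1$, such that

$$
T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad
\langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|\qquad(i\ge j).
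$$

As usual, matrix elements of products of entries of $T$ are holomorphic in the spectral parameters near the points considered.

The matrix product of two models is a model on the tensor product of their spaces, and the vacuum eigenvalues multiply. A constant diagonal matrix is a model. By the Yang–Baxter equation, so is $R(u,t)$ for fixed $t$, with eigenvalues $(f(u,t),1,\dots,1)$.

### Bethe equations

The Bethe parameters are $\bar t=(\bar t^1,\dots,\bar t^{m-1})$, where $\bar t^\nu=(t^\nu_1,\dots,t^\nu_{r_\nu})$ are the parameters of *colour* $\nu$. Put $\bar t^0=\bar t^m=\emptyset$ and $\bar t^\nu_j=\bar t^\nu\setminus\{t^\nu_j\}$. When $f$ or $\lambda_i$ has a set as an argument, the product over that set is understood. Define

$$
\Phi^\nu_j=\frac{\lambda_\nu(t^\nu_j)}{\lambda_{\nu+1}(t^\nu_j)}\,
\frac{f(\bar t^\nu_j,t^\nu_j)}{f(t^\nu_j,\bar t^\nu_j)}\,
\frac{f(t^\nu_j,\bar t^{\nu-1})}{f(\bar t^{\nu+1},t^\nu_j)}.\tag{2}
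$$

We always assume that $t^\nu_j\ne0$, that $\lambda_{\nu+1}(t^\nu_j)\ne0$, and that every factor $f$ in (2) is finite and nonzero. These conditions are implicit in [10], where they are needed to define the objects in the theorem.

We call $\bar t$ *on shell* if all $\Phi^\nu_j=1$. Writing $a,b$ for pairs $(\nu,j)$, the *Gaudin matrix* is

$$
G_{ab}=-\gamma\,t_b\,\frac{\partial\log\Phi_a}{\partial t_b}.
$$

### Bethe vectors

Write $T=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with $A=T_{11}$. Thus $B$ is a row, $C$ a column and $D$ a square matrix over $V=\operatorname{span}(e_2,\dots,e_m)$. Let $\mathsf R$ be the restriction of $R$ to $V\otimes V$. Subscripts on these objects label copies of $V$. Abbreviate

$$
r=r_1,\qquad t_j=t^1_j,\qquad \bar t'=(\bar t^2,\dots,\bar t^{m-1}).
$$

On $\mathcal H\otimes V^{\otimes r}$ there are two models of size $m-1$, with auxiliary space $0$:

$$
\widetilde T_0(u)=D_0(u)\,\mathsf R_{0r}(u,t_r)\cdots\mathsf R_{01}(u,t_1),\qquad
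\widehat T_0(u)=\mathsf R_{01}(u,t_1)\cdots\mathsf R_{0r}(u,t_r)\,D_0(u).
$$

Both have vacuum $\Omega=|0\rangle\otimes e_2^{\otimes r}$ and vacuum eigenvalues

$$
\lambda_2(u)f(u,\bar t^1),\ \lambda_3(u),\ \dots,\ \lambda_m(u).\tag{3}
$$

For $m=1$ put $\mathbb B=|0\rangle$ and $\mathbb C=\langle0|$. For $m>1$ the nested Bethe ansatz defines

$$
\mathbb B(\bar t|T)=\frac{B_1(t_1)\cdots B_r(t_r)\,\mathbb B(\bar t'|\widetilde T)}{\lambda_2(\bar t^1)f(\bar t^2,\bar t^1)},\qquad
\mathbb C(\bar t|T)=\frac{\mathbb C(\bar t'|\widehat T)\,C_r(t_r)\cdots C_1(t_1)}{\lambda_2(\bar t^1)f(\bar t^2,\bar t^1)}.\tag{4}
$$

These are the vectors of [10], with the same normalization. The first formula is the one in [10, §5.1]. The dual vector of [10, §3.2] is $\mathbb B(\bar t^{-1}|T^\vee)$, where $T^\vee_{ij}(u)=T_{ji}(1/u)^*$ is the transposed model, with parameter $q^{-1}$. The operation $\vee$ reverses products of models, and the transpose of $R_q(u,v)$ is $R_{q^{-1}}(1/u,1/v)$. Hence $(\widehat T)^\vee=\widetilde{T^\vee}$, which gives the second formula.

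Unwinding (4) shows the following.

> **(U)** The vector $\prod_\nu\lambda_{\nu+1}(\bar t^\nu)\cdot\mathbb B(\bar t|T)$ is a noncommutative polynomial in the entries $T_{ik}(t^\nu_j)$, applied to the vacuum. Its coefficients are rational functions of $q$ and $\bar t$ that do not depend on the model. The same holds for $\mathbb C$.

When parameters of non-adjacent colours coincide, (4) has apparent poles. We check in §6 that they are removable.

**Theorem.** *In any model, if $\bar t$ is on shell, then $S(\bar t|T):=\mathbb C(\bar t|T)\,\mathbb B(\bar t|T)$ satisfies*

$$
S(\bar t|T)=c(\bar t)\det G,\qquad
c(\bar t)=\prod_{\nu=1}^{m-1}\frac{\prod_{j\ne k}f(t^\nu_j,t^\nu_k)}{f(\bar t^{\nu+1},\bar t^\nu)}.\tag{5}
$$

Call $(q,\bar t)$ *generic* if $q$ is not a root of unity and all entries of $\bar t$ are distinct. We prove the generic case first and obtain the rest by continuity.

We use the eigenvector theorem of the nested Bethe ansatz ([13]; see [14, 15] for the trigonometric case). Put $\mathcal T(u)=\operatorname{tr}T(u)$. For generic on-shell data and $u\notin\bar t$, it states that

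$$
\mathcal T(u)\,\mathbb B(\bar t)=\tau(u|\bar t)\,\mathbb B(\bar t),\qquad
\tau(u|\bar t)=\sum_{i=1}^m\lambda_i(u)f(\bar t^i,u)f(u,\bar t^{i-1}).\tag{6}
$$

Applied to $T^\vee$, it gives $\mathbb C(\bar t)\,\mathcal T(u)=\tau(u|\bar t)\,\mathbb C(\bar t)$.

## 3. The vacuum eigenvalues are free variables

This section makes the standard "generalized model" precise. Let $\Lambda_d$ be the set of $m$-tuples of polynomials of degree exactly $d$ with nonzero constant terms.

**Lemma 1.** *Let $\omega=\langle0|T_{i_1j_1}(u_1)\cdots T_{i_pj_p}(u_p)|0\rangle$.*

*(a) For fixed $u_1,\dots,u_p$, not necessarily distinct, $\omega$ is a model-independent polynomial in finitely many Taylor coefficients of the $\lambda_i$ at these points.*

*(b) If $q$ is not a root of unity, every $\lambda\in\Lambda_d$ is the tuple of vacuum eigenvalues of a model in which $T(u)$ is a polynomial in $u$. For these models, $\omega$ is jointly holomorphic in $\lambda$ and $u_1,\dots,u_p$.*

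*(c) Let $\bar t$ be on shell for $(q,\lambda)$, where $\lambda\in\Lambda_d$ and $d\ge\max r_\nu$. For every $(q',\bar s)$ near $(q,\bar t)$ there is $\mu\in\Lambda_d$ such that $\bar s$ is on shell for $(q',\mu)$ and*

$$
\mu-\lambda=O\bigl(\max_a|\Phi_a(\bar s)-1|\bigr),
$$

*where $\Phi_a$ is computed with $(q',\lambda)$.*

*Proof.* (a) First let the $u_k$ be distinct. Solved for one term of the commutator, (1) swaps the row indices of two adjacent factors. Solved for the other, it swaps their column indices.

Let $k$ be the largest matrix index in the product. If $k$ occurs as a row index, move it to the right end and use $T_{kj}|0\rangle=\delta_{kj}\lambda_k|0\rangle$. Otherwise move it, as a column index, to the left end and use $\langle0|T_{ik}=0$. Induction on $p$ gives

$$
\omega=\sum_{\mathbf k}w_{\mathbf k}(q;u_1,\dots,u_p)\,\lambda_{k_1}(u_1)\cdots\lambda_{k_p}(u_p),
$$

where the $w_{\mathbf k}$ are model-independent rational functions, regular for $q\ne0$ and distinct arguments.

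For arbitrary points, choose a small $\rho$ such that the numbers $u_l+lz$ are distinct for $0<|z|\le\rho$. Cauchy's formula gives

$$
\omega=\frac1{2\pi i}\oint_{|z|=\rho}\sum_{\mathbf k}w_{\mathbf k}(q;u_1+z,\dots,u_p+pz)\prod_{l=1}^p\lambda_{k_l}(u_l+lz)\,\frac{dz}{z}.\tag{7}
$$

Taking the residue at $z=0$ proves (a). Formula (7) remains valid, with the same $\rho$, when the $u_l$ move slightly. For polynomial $\lambda$, its right side is jointly holomorphic in $q$, the $u_l$ and the coefficients of $\lambda$.

(b) For any nonzero $y_1,\dots,y_m$, the evaluation Verma module of highest weight $(y_i)$ is a model $L(u)=uL^+-L^-$ with vacuum eigenvalues $y_iu-y_i^{-1}$ [16, 17]. The zeros $y_i^{-2}$ are arbitrary nonzero numbers. So a product of $d$ such models and a constant diagonal matrix realizes any element of $\Lambda_d$. Holomorphy follows from (7).

(c) For $s=s^\nu_j$, write $\Phi^\nu_j(\bar s)=\lambda_\nu(s)/(\phi^\nu_j\lambda_{\nu+1}(s))$, where $\phi^\nu_j$ depends only on $q'$ and $\bar s$. The Bethe equations for $\mu=\lambda+\delta$ are

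$$
\delta_\nu(s)=\phi^\nu_j\,\bigl[\delta_{\nu+1}(s)+(1-\Phi^\nu_j(\bar s))\,\lambda_{\nu+1}(s)\bigr].
$$

Take $\delta_m=0$ and solve for $\delta_{m-1},\dots,\delta_1$ by Lagrange interpolation. The nodes of each colour stay apart, which gives the estimate. Since $\Lambda_d$ is open, $\mu\in\Lambda_d$. ∎

By (U) and part (a), $S(\bar t|T)\prod_\nu\lambda_{\nu+1}(\bar t^\nu)^2$ is a universal polynomial in finitely many Taylor coefficients of the $\lambda_i$ at the Bethe parameters. By part (b) and Hermite interpolation, **any finite set of Taylor coefficients at nonzero points can be prescribed** in a polynomial model, with $d$ as large as we like.

## 4. The norm vanishes where the determinant does

The idea is that a null vector of the Jacobian produces a Jordan chain for the transfer matrix, and this forces the left and right eigenvectors to be orthogonal.

**Lemma 2.** *For generic on-shell data, $\det G=0$ implies $S(\bar t|T)=0$.*

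*Proof.* Choose $v\ne0$ in the kernel of the matrix $(\partial\Phi_a/\partial t_b)$, and put $\bar s=\bar t+\varepsilon v$. Then $\Phi_a(\bar s)=1+O(\varepsilon^2)$ for all $a$. Let $\dot\tau(u)$ be the derivative of $\tau(u|\bar s)$ at $\varepsilon=0$.

We first arrange that $\dot\tau(u)\ne0$ at some point. Let $\nu$ be the lowest colour in which $v$ has a nonzero component $v^\nu_j$. The coefficient of $\lambda_\nu(u)$ in $\dot\tau(u)$ is

$$
f(u,\bar t^{\nu-1})\,\frac{d}{d\varepsilon}f(\bar s^\nu,u)\Big|_{\varepsilon=0}.
$$

It is not identically zero, because the second factor has a double pole at $u=t^\nu_j$. Fix $u\notin\bar t\cup\{0\}$ where it is nonzero. By §3, we may pass to a polynomial model with the same $S$, $\Phi_a(\bar t)$ and $G$, and with $\lambda_i(u)=\delta_{i\nu}$ at this one point. Then $\dot\tau(u)\ne0$.

For $\mu\in\Lambda_d$ near $\lambda$, consider the holomorphic function

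$$
E(\mu,\varepsilon)=\mathbb C(\bar t)\,\bigl(\mathcal T(u)-\tau(u|\bar s)\bigr)\,\mathbb B(\bar s),
$$

computed in a model with vacuum eigenvalues $\mu$. By Lemma 1(c), $\bar s$ is on shell for some $\mu=\lambda+O(\varepsilon^2)$. For that $\mu$, (6) gives $E(\mu,\varepsilon)=0$. Hence $E(\lambda,\varepsilon)=O(\varepsilon^2)$.

On the other hand, letting $\mathcal T(u)$ act to the left gives

$$
E(\lambda,\varepsilon)=\bigl(\tau(u|\bar t)-\tau(u|\bar s)\bigr)\,\mathbb C(\bar t)\mathbb B(\bar s)
=-\varepsilon\,\dot\tau(u)\,S(\bar t|T)+O(\varepsilon^2).
$$

Therefore $S(\bar t|T)=0$. ∎

## 5. The leading coefficient

The next lemma does not assume the Bethe equations.

**Lemma 3.** *Let $(q,\bar t)$ be generic, and let $T$ be a polynomial model with $\lambda_1(t_j)=0$ for $j=1,\dots,r$. Then*

$$
S(\bar t|T)=\frac{\prod_{j=1}^r\bigl(-\gamma t_j\lambda_1'(t_j)\bigr)\,\prod_{j\ne k}f(t_j,t_k)}{\lambda_2(\bar t^1)\,f(\bar t^2,\bar t^1)^2}\;S(\bar t'|\widehat T).\tag{8}
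$$

*Proof.* We use four special cases of (1). Here $i,k\ge2$, and $P$ is the flip of $V\otimes V$.

$$
A(u)B(v)=f(v,u)B(v)A(u)+h(u,v)B(u)A(v),\tag{9}
$$

$$
[T_{i1}(u),T_{1k}(v)]=h(u,v)\bigl(T_{ik}(u)A(v)-T_{ik}(v)A(u)\bigr),\tag{10}
$$

$$
D_0(u)B_1(v)=B_1(v)D_0(u)\mathsf R_{01}(u,v)-h(u,v)B_1(u)D_0(v)P_{01},\tag{11}
$$

$$
f(u,v)\,C_2(v)C_1(u)=\mathsf R_{12}(u,v)\,C_1(u)C_2(v).\tag{12}
$$

Let $\mathcal H_0$ be the space of vectors $w$ with $C(u)w=0$ and $A(u)w=\lambda_1(u)w$ for all $u$. It contains $|0\rangle$. It is stable under the entries of $D$, because for $l=1$ and $i\ge2$ the right side of (1) kills $\mathcal H_0$. In particular, $\mathbb B(\bar t'|\widetilde T)\in\mathcal H_0\otimes V^{\otimes r}$.

**Step 1: $C(t_k)$ gives zero unless $B(t_k)$ is present.** For $J\subset\{1,\dots,r\}$, let $W_J$ be the span of the vectors $\prod_{j\in J}T_{1b_j}(t_j)\,w$, with $b_j\ge2$, $w\in\mathcal H_0$, and the factors in any order. We claim that on $W_J$,

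$$
A(u)=\lambda_1(u)\prod_{j\in J}f(t_j,u),\qquad\text{and}\qquad A(t_k)=0,\quad C(t_k)=0\quad\text{for }k\notin J.\tag{13}
$$

This follows by induction on $|J|$. Commute $A(u)$ or $C(t_k)$ past the leftmost factor, using (9) or (10). The terms containing $h$ vanish by the induction hypothesis. The formula for $A(u)$ then gives $A(t_k)=0$, since $\lambda_1(t_k)=0$.

Now take $w\in W_{\{j+1,\dots,r\}}$. Apply (10) with $v=t_j$ to $w$, and let $u\to t_j$. By (13),

$$
T_{i1}(t_j)T_{1k}(t_j)\,w=\beta_j\,T_{ik}(t_j)\,w,\qquad
\beta_j=-\gamma t_j\lambda_1'(t_j)\prod_{l>j}f(t_l,t_j).\tag{14}
$$

**Step 2: contracting the pairs.** Define operators on $\mathcal H_0\otimes V^{\otimes r}$ by

$$
K_j=C_r(t_r)\cdots C_j(t_j)\,B_j(t_j)\cdots B_r(t_r),\qquad
M_j=D_j(t_j)\,\mathsf R_{jr}(t_j,t_r)\cdots\mathsf R_{j,j+1}(t_j,t_{j+1}),
$$

with $K_{r+1}=1$. By (14), the middle pair $C_j(t_j)B_j(t_j)$ of $K_j$ can be replaced by $\beta_jD_j(t_j)$. Move this $D$ to the right using (11).

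If the second term of (11) is ever used, then $D$ ends with an argument $t_k$, where $k>j$. The resulting vector has components in $W_{\{j,\dots,r\}\setminus\{k\}}$. The remaining product of $C$'s kills it: move $C(t_k)$ to the right end of that product by (12), and apply (13).

So only the first term of (11) contributes, and $K_j=\beta_jK_{j+1}M_j$. Hence

$$
K_1=\beta_1\cdots\beta_r\,M,\qquad M=M_r\cdots M_1.\tag{15}
$$

**Step 3: $M$ intertwines the two nested models.** Consider the models

$$
T^{(j)}_0(u)=D_0(u)\,\mathsf R_{0r}(u,t_r)\cdots\mathsf R_{0,j+1}(u,t_{j+1}).
$$

We have $T^{(0)}=\widetilde T$, $T^{(r)}=D$ and $M_j=T^{(j)}_j(t_j)$. The RTT relation for $T^{(j)}$, with auxiliary spaces $0$ and $j$, says

$$
M_j\,T^{(j-1)}_0(u)=\mathsf R_{0j}(u,t_j)\,T^{(j)}_0(u)\,M_j.
$$

Since $M_k$ commutes with $\mathsf R_{0j}$ for $k>j$, iteration gives $M\widetilde T_0(u)=\widehat T_0(u)M$. Also, $M_j\Omega=\lambda_2(t_j)\prod_{k>j}f(t_j,t_k)\,\Omega$. The two nested models have the same vacuum eigenvalues, so (U) gives

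$$
M\,\mathbb B(\bar t'|\widetilde T)=\lambda_2(\bar t^1)\prod_{j<k}f(t_j,t_k)\;\mathbb B(\bar t'|\widehat T).\tag{16}
$$

Finally, by (4),

$$
S(\bar t|T)=\frac{\mathbb C(\bar t'|\widehat T)\,K_1\,\mathbb B(\bar t'|\widetilde T)}{\lambda_2(\bar t^1)^2f(\bar t^2,\bar t^1)^2}.
$$

Substituting (15) and (16) gives (8). ∎

## 6. Proof of the theorem

### Generic data

We use induction on $m$. For $m=1$, both sides of (5) equal $1$.

Introduce one variable $x^\nu_j$ for each Bethe parameter, and make the replacement

$$
\lambda_\nu'(t^\nu_j)\ \longmapsto\ \lambda_\nu'(t^\nu_j)-\frac{x^\nu_j\,\lambda_\nu(t^\nu_j)}{\gamma t^\nu_j}.
$$

Keep all other Taylor coefficients that enter (5) fixed. By §3, every value of $x$ is realized by a model, and the norm becomes a polynomial $S(x)$. The Bethe equations are unchanged, and $\det G$ becomes

$$
\Delta(x)=\det(G+\operatorname{diag}x).
$$

**Divisibility.** The polynomial $\Delta$ has degree one in each variable, so it has no repeated factor. By Lemma 2, $S$ vanishes at every zero of $\Delta$. The Nullstellensatz gives $S=Q\Delta$ for some polynomial $Q$.

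**Leading terms.** Grade polynomials by their total degree in $x^1_1,\dots,x^1_r$. The top component of $\Delta$ has degree $r$ and equals

$$
\Delta_{\rm top}=x^1_1\cdots x^1_r\,\det G'(x)\ne0,
$$

where $G'(x)$ is the principal submatrix of $G+\operatorname{diag}x$ indexed by the colours $\nu\ge2$.

Replacing $T$ by $\operatorname{diag}(\kappa,1,\dots,1)\,T$ multiplies $\lambda_1$ and $B$ by $\kappa$, and leaves $C$ and $D$ unchanged. By (4), it multiplies the norm by $\kappa^r$. So the norm is homogeneous of degree $r$ in the Taylor coefficients of $\lambda_1$.

It follows that $\deg S\le r$. Moreover, the degree $r$ component $S_r$ is obtained by keeping only the $x$-dependent part of those coefficients. That is, $S_r$ is the norm in a model where the derivative of the first vacuum eigenvalue at $t_j$ is $-x^1_j\lambda_1(t_j)/(\gamma t_j)$, and its other relevant Taylor coefficients are zero.

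Lemma 3 applies to this model. By (3), the Bethe equations of its nested model $\widehat T$ are the equations $\Phi^\nu_j=1$ with $\nu\ge2$, and the Gaudin matrix of $\widehat T$ is $G'(x)$. The induction hypothesis therefore gives

$$
S_r=x^1_1\cdots x^1_r\;\frac{\lambda_1(\bar t^1)\prod_{j\ne k}f(t_j,t_k)}{\lambda_2(\bar t^1)\,f(\bar t^2,\bar t^1)^2}\;c(\bar t')\det G'(x).
$$

Here $\lambda_1$ is the original eigenvalue. The product of the Bethe equations of colour $1$ is $\lambda_1(\bar t^1)=\lambda_2(\bar t^1)f(\bar t^2,\bar t^1)$. Hence $S_r=c(\bar t)\,\Delta_{\rm top}$.

Comparing top components in $S=Q\Delta$ shows that $Q$ has degree zero and that $Q=c(\bar t)$. Setting $x=0$ proves (5) for generic data.

### All data

We first check that (U) holds with coefficients that are regular when parameters of non-adjacent colours coincide. We claim that its terms can be taken in the form $Y_1\cdots Y_{m-1}|0\rangle$, where $Y_\nu$ is a product of entries $T_{ik}(t^\nu_j)$ with $i,k\ge\nu$, and that for $q\ne0$ the coefficients are singular only where some $f(t^{\nu+1}_l,t^\nu_j)$ is zero or infinite.

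Assume this for the smaller model $\widetilde T$. Consider the vectors $w$ killed by all $T_{i2}(u)$ with $i\ge3$. They include $|0\rangle$, and by (1) they form a space stable under the $T_{ik}$ with $i,k\ge3$. For $k\ge3$,

$$
\mathsf R_{0r}\cdots\mathsf R_{01}\,(e_k\otimes e_2^{\otimes r})\in e_k\otimes e_2^{\otimes r}+e_2\otimes V^{\otimes r}.
$$

Thus $\widetilde T_{ik}(u)(w\otimes e_2^{\otimes r})=T_{ik}(u)w\otimes e_2^{\otimes r}$ for such $w$ and $i,k\ge3$. In $\mathbb B(\bar t'|\widetilde T)$, we may therefore replace $\widetilde T$ by $T$ in all factors of colour at least $3$. The factors of colour $2$ introduce only entries of $\mathsf R(t^2_l,t^1_j)$. The claim follows by induction, and transposition gives it for $\mathbb C$.

Now take any model and any on-shell $\bar t$. Choose $\lambda\in\Lambda_d$, with $d$ large, having the same relevant Taylor coefficients at $\bar t$. Approximate $(q,\bar t)$ by generic pairs $(q',\bar s)$. By Lemma 1(c), these are on shell for suitable $\mu\to\lambda$, so (5) holds for $(q',\bar s,\mu)$. By the claim and (7), the left side converges to the norm in the given model. The right side converges to $c(\bar t)\det G$. This proves the theorem for every $q\ne0$ and every on-shell $\bar t$. ∎
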